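\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\oo}{\infty}
\newcommand{\vS}{\vec S}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Map}{Map}
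\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tup}{Tup}
\DeclareMathOperator{\Sect}{Sect}

\begin{document}

\title{Higher traces on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fully dualizable $n$-tuple of laxly commuting endomorphisms in a symmetric monoidal $(\oo,n)$-category has $n!$ iterated traces. We prove that they agree for every $n$; the case $n=2$ is the secondary trace formula of Ben-Zvi and Nadler. For commuting automorphisms, our main result shows that the common value is invariant, with all higher coherences, under the affine symmetry group of the framed $n$-torus. In particular, $n$-characters are invariant under $SL_n(\Z)$, although for $n\geq 2$ this cannot be made coherent without keeping track of the framing.

The proofs do not use the cobordism hypothesis. They rest on an excision theorem for free higher categories with duals, which characterizes the iterated trace as a fundamental class.
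\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We extend the secondary trace formula of Ben-Zvi and Nadler \cite{BN} in two ways. We pass from two endomorphisms to any number, and from an equivalence between two presentations of the trace to a coherent symmetry under the framed modular group. The second extension comes from a local characterization of iterated traces which determines them up to a contractible space of choices.

For two endomorphisms, the formula was proved by Polishchuk \cite{Po} for dg categories, by Ben-Zvi and Nadler for symmetric monoidal $(\oo,2)$-categories, and by Campbell and Ponto \cite{CP} in the language of shadows. It implies that the 2-characters of Ganter and Kapranov \cite{GK} are invariant under $SL_2(\Z)$, and an extension to $n$-characters is discussed in \cite{CP}. Higher coherences are left in \cite{BN} to the cobordism hypothesis with singularities \cite{TFT}. For general $n$, Hoyois, Scherotzke and Sibilla \cite{HSS} construct the iterated trace in one fixed order. Coherent invariance of traces is known for rotations of the circle \cite{TV,HSS,AF1}, and by iteration for translations of the torus \cite{KR}. For $E_2$-algebras, Ayala, Francis and Howard \cite{AFH} obtain the framed symmetries of secondary Hochschild homology from factorization homology. Our technical foundation is Masuda's theory of categorical spectra \cite{Mas}.

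\subsection{Symmetries of higher traces}

Let $\cA$ be a symmetric monoidal $(\oo,n)$-category, and let $\Omega^n\cA$ be the space of $n$-endomorphisms of its unit. Write $\cA^{\fd}$ for the largest subcategory in which objects have duals and $k$-morphisms have both adjoints for $k<n$.

Let $\vS=B\mathbb N$ be the free category on an endomorphism, and let $\boxtimes$ be the lax Gray product. A \emph{lax commuting $n$-tuple}, or simply a \emph{tuple}, is a functor
$$
\Phi:\vS^{\,\boxtimes n}\longrightarrow\cA .
$$
It has one cell for each subset of $\{1,\dots,n\}$: an object $A$, endomorphisms $\Phi_1,\dots,\Phi_n$ of $A$, transformations $\Phi_j\Phi_i\to\Phi_i\Phi_j$ for $i<j$, a 3-morphism filling the Yang--Baxter hexagon for each $i<j<k$, and so on. None of these cells need be invertible. We call $\Phi$ \emph{fully dualizable} if it lands in $\cA^{\fd}$.

For $\sigma\subset\{1,\dots,n\}$, let $\Tup_\sigma$ be the space of fully dualizable tuples in which the cells indexed by subsets not containing $\sigma$ are trivialized. Thus $\Tup_\emptyset$ consists of all fully dualizable tuples, and $\Tup_{\{1,\dots,n\}}=\Omega^n\cA$. For $i\notin\sigma$, taking the trace in the $i$th direction gives a map
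$$
\Tr_i:\Tup_\sigma\longrightarrow\Tup_{\sigma\cup\{i\}}
$$
which we define in Section~\ref{sect: partial}. For instance, $\Tr_1\Phi$ is the object $\Tr(\Phi_1)$ of $\Omega\cA$, equipped with the $n-1$ endomorphisms induced by $\Phi_2,\dots,\Phi_n$.

\begin{thm}[Higher Trace Formula]\label{thm: fubini}
The maps $\Tr_i$ are the edges of a coherently commutative $n$-cube $\sigma\mapsto\Tup_\sigma$, natural in $\cA$. In particular, for every fully dualizable tuple $\Phi$ and every permutation $w$, there is a canonical equivalence
$$
\Tr_{w(n)}\cdots\Tr_{w(1)}\Phi\ \simeq\ \Tr_n\cdots\Tr_1\Phi\ \in\Omega^n\cA .
$$
\end{thm}

For $n=2$, the hypotheses and the conclusion are those of the secondary trace formula (Example~\ref{ex: two}). It is not enough to assume that the iterated traces exist (Example~\ref{ex: weyl}). The proof does extend to $n$-fold categories, where there are no adjoints, and to trace class tuples on objects that need not be dualizable (Section~\ref{sect: variants}).

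\subsection{Modular invariance of $n$-characters}

Let $\cX$ be the space of objects of $\cA^{\fd}$, and let $T^n=\R^n/\Z^n$. A map $T^n\to\cX$ is a fully dualizable object with $n$ commuting automorphisms. It gives a tuple via the map $\vS^{\,\boxtimes n}\to T^n$ inverting all cells. The iterated trace thus defines the \emph{$n$-character}
$$
\chi^{(n)}:\Map(T^n,\cX)\longrightarrow\Omega^n\cA .
$$

Let $\Gamma_n$ be the topological group of paths in $GL_n(\R)$ that start at the identity and end in $SL_n(\Z)$. It acts on $T^n$ through the endpoint. The group $T^n\rtimes\Gamma_n$ consists of affine symmetries of the torus together with a homotopy of translation invariant framings. The group $\pi_0\Gamma_n$ is the braid group $B_3$ for $n=2$, and the Steinberg group $St_n(\Z)$ for $n\geq3$ \cite[\S10]{MiK}. For $k\geq 1$ we have $\pi_k\Gamma_n=\pi_{k+1}SO(n)$. Our main result is the following.

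\begin{thm}[Coherent Modular Invariance]\label{thm: main}
For every $n\geq1$ and every symmetric monoidal $(\oo,n)$-category $\cA$, the $n$-character factors, naturally in $\cA$, through the homotopy quotient
$$
\Map(T^n,\cX)_{h(T^n\rtimes\Gamma_n)}\longrightarrow\Omega^n\cA .
$$
\end{thm}

Passing to components, or restricting to constant maps, gives the following.

\begin{corollary}
Let $A$ be a fully dualizable object of $\cA$.

(1) If a group $G$ acts on $A$, then the $n$-character, as a function from commuting $n$-tuples in $G$ to $\pi_0\Omega^n\cA$, is invariant under $SL_n(\Z)$.

(2) The $n$-fold dimension $\dim\cdots\dim A$ carries a natural action of $T^n\rtimes\Gamma_n$.
\end{corollary}

Neither the orientation nor the framing can be forgotten.

\begin{prop}\label{prop: sharp}
For every $n\geq2$, there is an $\cA$ for which $\pi_0\chi^{(n)}$ is not invariant under $GL_n(\Z)$, and $\chi^{(n)}$ does not factor through $\Map(T^n,\cX)_{hSL_n(\Z)}$.
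\end{prop}

\subsubsection{Relation to topological field theory}

Theorems~\ref{thm: fubini} and~\ref{thm: main} are what one expects if the iterated trace is the partition function of a framed torus with defects. The cobordism hypothesis that would justify this expectation is proved only in outline in \cite{TFT}; see \cite{AF2,GP} for other approaches. Its version with singularities is obtained conditionally in \cite{Mas}, and is taken as a hypothesis in \cite{St}. We assume no form of it and use no bordism category. On the other hand, we make no claim about non-affine diffeomorphisms of the torus, or about other manifolds.

\subsection{Traces as fundamental classes}

Our model is the classical construction of the fundamental class of a manifold from local orientations. Let $M=\R^n/\Lambda$, for an arbitrary lattice $\Lambda$. The small boxes in $M$ with sides parallel to the axes generate an $(\oo,n)$-category, and hence a free symmetric monoidal $(\oo,n)$-category with duals. If we collapse the complement of a box to the unit, the box becomes an $n$-endomorphism of the unit. We show that these local classes glue to a unique global class (Theorem~\ref{thm: local}). For a cubical lattice this class is the iterated trace. Uniqueness then lets us carry it over the whole moduli space of flat framed tori.

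\section{Traces}

\subsection{Categorical spectra}

We recall what we need from \cite{Mas}. A \emph{categorical spectrum} is a sequence $\cC=(\cC_k)_{k\geq0}$ of pointed $(\oo,\oo)$-categories with equivalences $\cC_k\simeq\Omega\cC_{k+1}$, where $\Omega$ denotes endomorphisms of the base point. Categorical spectra form a presentable semiadditive $\oo$-category, whose limits and filtered colimits are computed on spaces of cells. Symmetric monoidal $(\oo,\oo)$-categories embed fully faithfully by delooping, which we omit from the notation.

The functor $\cC\mapsto\cC_0$ has pointed and unpointed left adjoints $\Sigma^\oo$ and $\Sigma^\oo_+$. The spectrum $\F=\Sigma^\oo_+(*)$ is the groupoid of finite sets. A map from its shift $\F[m]=\Sigma^m\F$ to $\cC$ is an object of $\Omega^m\cC_0$.

We call $\cC$ \emph{$d$-categorical} if each $\cC_k$ is an $(\oo,d+k)$-category. This condition is stable under limits and colimits. Let $\cM_d$ consist of the $d$-categorical spectra such that, for every $k$, the morphisms of $\cC_k$ of dimension less than $d+k$ have both adjoints. It is closed under filtered colimits, and its inclusion into $d$-categorical spectra has a left adjoint $L_d$. For example, $\cA^{\fd}\in\cM_n$ and $\F[1]\in\cM_1$.

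We will use the following four results. None of them depends on the cobordism hypothesis.

\begin{enumerate}
\item[(A)] \cite[Theorem A and the discussion preceding it]{Mas} Categorical spectra have a biclosed monoidal product $\otimes$ with unit $\F$, for which $\Sigma^\oo_+$ is monoidal with respect to $\boxtimes$. We have $\F[1]=\Sigma^\oo\vS$ and $\Sigma=\F[1]\otimes(-)$. For pointed $(\oo,1)$-categories $K$, there is a natural equivalence $\Sigma^\oo K\otimes\F[1]\simeq\F[1]\otimes\Sigma^\oo K^{op}$.

\item[(B)] \cite[Theorems B and C]{Mas} Let $\I=\Sigma^\oo[1]$, where $[1]=\{0\to1\}$ is pointed at $0$, and let $\F\to\I$ select the object $1$. The lax cofiber
$$
\Cone(f)=(\I\otimes X)\sqcup_XY
$$
of a map $f:X\to Y$ is naturally equivalent to the lax fiber of $\Sigma f$. In particular, it preserves limits as a functor of $f$.

\item[(C)] \cite[Theorem D]{Mas} If $X\in\cM_{d-1}$ and $Y\in\cM_d$, then $\Cone(f)\in\cM_d$. The tensor product of an $L_k$-equivalence of $k$-categorical spectra and an $L_l$-equivalence of $l$-categorical spectra is an $L_{k+l}$-equivalence of $(k+l)$-categorical spectra.

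\item[(D)] \cite[Theorem B, applied to subcomplexes of cubes]{Cam} The map to $[1]^{\boxtimes m}$ from the colimit of its proper faces is a cobase change of the boundary inclusion $\partial D^m\to D^m$ of the free $m$-cell.
\end{enumerate}

\subsection{Dualizability and cell attachment}

\begin{defn}
A map $X\to Y$ of $n$-categorical spectra is \emph{flat} if the functor
$$
\cC\longmapsto L_n(\cC\sqcup_XY)
$$
preserves pullbacks of objects $\cC\in\cM_n$ under $X$.
\end{defn}

Flat maps are stable under composition and cobase change. They are also stable under filtered colimits of arrows, since filtered colimits commute with pullbacks in $\cM_n$. We will show that attaching a cell is flat. The idea of first using adjoints to make the source of the cell trivial is taken from the treatment of singularities in \cite[\S4.3]{TFT} and \cite{Mas}.

\begin{lemma}\label{lem: bend}
Let $1\leq m\leq n$, let $\cC\in\cM_n$, and let $b:\partial D^m\to\cC_0$. There is a dualizable object $x$ of $\Omega^{m-1}\cC_0$ with the following property. Naturally in maps $\cC\to\cC'$, the higher category of $m$-cells of $\cC'_0$ with boundary $b$ is equivalent to $\Hom_{\Omega^{m-1}\cC'_0}(1,x)$.
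\end{lemma}

\begin{proof}
Every object of $\Omega^{m-1}\cC_0$ is dualizable, since $m-1<n$. For $m=1$, the boundary is a pair of objects $(a,a')$, and we take $x=a^\vee\otimes a'$.

For $m>1$, the boundary is a pair of parallel $(m-1)$-cells $f,g$, and the category in question is $\Hom(f,g)$. By induction we may regard $f$ and $g$ as morphisms $1\to x'$ in $\Omega^{m-2}\cC_0$. There $f$ has a right adjoint $f^r$, and $\Hom(f,g)\simeq\Hom(\id_1,f^rg)$. Take $x=f^rg$. The equivalences are natural because the duals and adjunctions were chosen in $\cC$.
\end{proof}

\begin{thm}\label{thm: flat}
For $0\leq m\leq n$, the map $\Sigma^\oo_+\partial D^m\to\Sigma^\oo_+D^m$ is flat.
\end{thm}

\begin{proof}
For $m=0$, the functor is $\cC\mapsto\cC\oplus L_n\F$, which preserves pullbacks.

Let $m\geq1$, and put $\cC^u=L_n\Sigma^\oo_+\partial D^m$. By (A), the spectrum $\I\otimes\F[m-1]$ is the $(m-1)$-fold shift of $\Sigma^\oo[1]$ or of $\Sigma^\oo[1]^{op}$. So for $x:\F[m-1]\to\cC^u$, the spectrum $\Cone(x)$ freely adjoins a morphism $1\to x$ or $x\to1$, according to the parity of $m$. Choose $x$ by applying Lemma~\ref{lem: bend} to the tautological boundary in $\cC^u$, and replace it by its dual in the second case. By the Yoneda lemma,
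$$
L_n\Sigma^\oo_+D^m\simeq L_n\Cone(x)\qquad\text{under }\cC^u .
$$

Put $W=L_{n-1}\F[m-1]$. Tensor $\F[m-1]\to W$ on the left with the identities of the 1-categorical spectra $\F$ and $\I$. By (C), the resulting maps
$$
\F[m-1]\longrightarrow W,\qquad \I\otimes\F[m-1]\longrightarrow\I\otimes W
$$
are $L_n$-equivalences. Hence $x$ extends to $W\to\cC^u$, and the functor we must study is
$$
\cC\longmapsto L_n\Cone(W\to\cC).
$$
By (C) again, this cone already lies in $\cM_n$, so we may omit $L_n$. A pullback square of objects $\cC$ under $\cC^u$ gives a pullback square of arrows $W\to\cC$. The theorem now follows from (B).
\end{proof}

\subsection{Partial traces}\label{sect: partial}

Put $P=\Sigma^\oo_+\vS$. A map $P\to\cC$ is an object of $\cC_0$ with an endomorphism. If the object is dualizable, the trace of the endomorphism is a map $\F[1]\to\cC$. A tuple in $\cA$ is a map $P^{\otimes n}\to\cA$.

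\begin{defn}
For $\sigma\subset\{1,\dots,n\}$, let $P_\sigma$ be obtained from $P^{\otimes n}$ by replacing the factors in the positions of $\sigma$ with $\F[1]$. Set $\Tup_\sigma=\Map(P_\sigma,\cA^{\fd})$.

For $i\notin\sigma$, write $P_\sigma=P'\otimes P\otimes P''$ with the displayed $P$ in position $i$. Let $\cC$ be the categorical spectrum representing $X\mapsto\Map(P'\otimes X\otimes P'',\cA)$. A map $\Phi:P_\sigma\to\cA$ is an object of $\cC_0$ with an endomorphism. When this object is dualizable, the \emph{partial trace}
$$
\Tr_i\Phi:P'\otimes\F[1]\otimes P''\longrightarrow\cA
$$
is the trace of the endomorphism.
\end{defn}

Maps $P_{\{1,\dots,k\}}\to\cA$ are $(n-k)$-tuples in $\Omega^k\cA$, and $\Tr_n\cdots\Tr_1$ is the iterated trace of \cite{HSS}.

Let $Q=L_1P$. Its tautological object is dualizable, so its tautological endomorphism has a trace
$$
\tau:\F[1]\longrightarrow Q .
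$$
The next proof is a multilinear form of the familiar deduction of Lefschetz formulas from the fact that symmetric monoidal functors preserve traces (compare \cite{CT}).

\begin{proof}[Proof of Theorem~\ref{thm: fubini}]
Let $Q_\sigma$ be obtained from $P_\sigma$ by replacing each factor $P$ with $Q$. By (C), the map $P_\sigma\to Q_\sigma$ is an $L_n$-equivalence, so
$$
\Tup_\sigma\simeq\Map(Q_\sigma,\cA^{\fd}).
$$
Let $\Phi\in\Tup_\sigma$ and $i\notin\sigma$. The map $P\to\cC$ in the definition of $\Tr_i\Phi$ then extends to $Q$. A map of categorical spectra is symmetric monoidal at level zero. Hence $\Tr_i\Phi$ is defined, and it is obtained by precomposing with $\tau$ in position $i$.

The tensor product of $n$ copies of the arrow $\tau$ is a commutative $n$-cube with vertices $Q_\sigma$. Applying $\Map(-,\cA^{\fd})$ gives the required cube. Its long diagonal is precomposition with
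\begin{equation}\label{eq: universal}
\tau^{\otimes n}:\F[n]\longrightarrow L_n(Q^{\otimes n})\simeq L_n\Sigma^\oo_+\vS^{\,\boxtimes n}.\qedhere
\end{equation}
\end{proof}

\begin{example}[The secondary trace formula]\label{ex: two}
Let $n=2$. As in \cite{BN}, let $A$ be 2-dualizable, let $\Phi_a,\Phi_b$ be endomorphisms with right adjoints, and let $\alpha_{a,b}:\Phi_a\Phi_b\to\Phi_b\Phi_a$. Its mate $\alpha_{b,a^r}:\Phi_b\Phi_a^r\to\Phi_a^r\Phi_b$ defines a tuple with $\Phi_1=\Phi_a^r$ and $\Phi_2=\Phi_b$.

This tuple is fully dualizable. Indeed, suppose a morphism $f$ between 2-dualizable objects has an adjoint on one side. Its transpose is a composite of $f$ with an evaluation and a coevaluation, so it has an adjoint on the same side. Transposing back, $f$ has an adjoint on the other side. Thus all iterated adjoints of $f$ exist.

Traces in lax arrow categories are given by the usual formulas in units and counits \cite[\S2]{HSS}. So $\Tr_1\Phi$ and $\Tr_2\Phi$ are the endomorphisms
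\begin{gather*}
\Tr(\Phi_1)\to\Tr(\Phi_2^r\Phi_2\Phi_1)\to\Tr(\Phi_2^r\Phi_1\Phi_2)\simeq\Tr(\Phi_1\Phi_2\Phi_2^r)\to\Tr(\Phi_1),\\
\Tr(\Phi_2)\to\Tr(\Phi_2\Phi_1\Phi_1^\ell)\to\Tr(\Phi_1\Phi_2\Phi_1^\ell)\simeq\Tr(\Phi_2\Phi_1^\ell\Phi_1)\to\Tr(\Phi_2).
\end{gather*}
These are the trace maps $\varphi(\Phi_b,\alpha_{b,a^r})$ and $\varphi(\Phi_a,\alpha_{a,b})$ of \cite{BN}. Theorem~\ref{thm: fubini} says that their traces agree.
\end{example}

\subsection{Other hypotheses}\label{sect: variants}

This subsection is not needed for the main theorem.

\begin{example}\label{ex: weyl}
In the Morita 2-category of complex dg algebras, let $A$ be the Weyl algebra on $x$ and $\partial$, and let $g$ be the translation $x\mapsto x+1$. The Hochschild homology $\Tr(\id_A)$ is one-dimensional, so $g$ acts on it with nonzero trace. On the other hand, $\Tr(g)$ is the Koszul complex of the operators $\mathrm{ad}_\partial$ and $\mathrm{ad}_x-1$ on $A$. It vanishes, since $\mathrm{ad}_x$ is locally nilpotent. Thus both iterated traces of $(\id_A,g)$ exist, and they differ.
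\end{example}

\begin{remark}[Trace class tuples]
Let $Q'$ be the free symmetric monoidal $\oo$-category on objects $x,y$ and morphisms $c:1\to x\otimes y$ and $e:y\otimes x\to1$. The endomorphism $f=(\id\otimes e)(c\otimes\id)$ of $x$ gives a map $P\to Q'$. Composing $c$, the symmetry and $e$ gives a map $\tau':\F[1]\to Q'$. A symmetric monoidal functor sending $x$ to a dualizable object sends $\tau'$ to the trace of $f$. Suppose that a tuple extends from $P^{\otimes n}$ to $Q'^{\otimes n}$. Then the proof above shows that all of its iterated traces which are defined agree with the image of $\tau'^{\otimes n}$.
\end{remark}

By a \emph{symmetric monoidal $n$-fold category} we mean a commutative monoid in $n$-fold simplicial spaces which are complete Segal in each direction. Arrows in different directions need not be comparable, so we cannot speak of their adjoints.

\begin{prop}
Let $\mathbb D$ be a symmetric monoidal $n$-fold category in which every $(n-1)$-cube is dualizable in the remaining direction. Then the partial traces of an $n$-cube with identified opposite faces commute coherently. Moreover, the iterated trace of $n$ commuting automorphisms is invariant under $SL_n(\Z)$ up to equivalence.
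\end{prop}

\begin{proof}
We may regard $\mathbb D$ as a space-valued functor of $n$ symmetric monoidal $\oo$-categories which takes colimits in each variable to limits. Fix all but one variable. The resulting functor is represented by a symmetric monoidal $\oo$-category, which by hypothesis has duals when each fixed entry is free on one arrow. Such entries generate all others under colimits, and having duals is stable under limits. So it has duals for all choices of entries. In any position we may therefore replace $P$ by the free category with duals on $P$, and the proof of Theorem~\ref{thm: fubini} applies.

For a local system of objects on $T^n$, the operation $\Tr_i$ is the fiberwise trace along the $i$th circle. By rotation invariance of the trace (Theorem~\ref{thm: main} for $n=1$, or \cite{TV,HSS}), it is unchanged by shears along that circle. We may take any $\Tr_i$ first, and these shears generate $SL_n(\Z)$.
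\end{proof}

\section{Gluing traces}

Our aim is to characterize the class \eqref{eq: universal} in a way that makes sense for every lattice. To keep functoriality transparent, we build all of our diagrams strictly, out of $n$-fold simplicial sets.

Let $\rho$ be the colimit preserving functor from $n$-fold simplicial spaces to $(\oo,n)$-categories which takes the standard multisimplex of degree $(p_1,\dots,p_n)$ to $[p_1]\boxtimes\cdots\boxtimes[p_n]$. It takes external products of simplicial sets to Gray products. There is a natural map $\rho Y\to|Y|$ to the geometric realization. For a pointed $n$-fold simplicial set $Y$, put
$$
H(Y)=L_n\Sigma^\oo\rho Y,\qquad h(Y)=\Map(\F[n],H(Y)).
$$
The functor $H$ preserves pushouts along monomorphisms, and both $H$ and $h$ preserve filtered colimits. We call a map of $n$-fold simplicial sets flat if its image under $\Sigma^\oo_+\rho$ is flat. As usual, $Y/\emptyset$ means $Y_+$.

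\subsection{Organization of boxes}

Let $R$ be a totally ordered real vector space with a chosen positive element $1$. The reader may take $R=\R$ until Section~\ref{sect: families}. For $t\in R^n$, put $|t|=\max_i|t_i|$.

\begin{defn}
A \emph{torus over $R$} is a set $M$ with a transitive action of $R^n$, such that every nonzero vector $\lambda$ in the stabilizer satisfies $|\lambda|>10$.

A \emph{small box} in $M$ is a subset $x+\prod_i[0,l_i]$ with $0\leq l_i\leq2$. An \emph{open box} is a subset $U=c+\prod_i(-r_i,r_i)$ with $0\leq r_i\leq1$. If $U$ is nonempty, its closure is $\overline U=c+\prod_i[-r_i,r_i]$, and its \emph{chart} is $c+[-3,3]^n$.
\end{defn}

The bound on the stabilizer ensures that a chart is a copy of $[-3,3]^n$, and that at most one lift to $R^n$ of a given small or open box meets this copy. Every small or open box meeting $U$ lies in the chart of $U$. In particular, finite intersections of open boxes are open boxes, possibly empty.

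\begin{defn}
Let $N(M)$ be the following $n$-fold simplicial set. A multisimplex of degree $(p_1,\dots,p_n)$ is a point $x\in M$ together with sequences
$$
0=t_{i,0}\leq t_{i,1}\leq\dots\leq t_{i,p_i}\leq2,\qquad 1\leq i\leq n .
$$
We regard it as the array of vertices $x+(t_{1,k_1},\dots,t_{n,k_n})$. Faces and degeneracies omit and repeat slices of this array. The \emph{hull} of the multisimplex is the small box $x+\prod_i[0,t_{i,p_i}]$.
\end{defn}

A \emph{family} is a set $\cZ$ of small boxes closed under passing to smaller boxes. It determines the subobject $N(\cZ)\subset N(M)$ of multisimplices with hull in $\cZ$. This construction preserves unions and intersections.

A \emph{grid} in a chart is a product $G=\prod_iG_i$ of finite subsets of $[-3,3]$. A \emph{cell} of $G$ is a box each of whose sides is a point of $G_i$, or the interval between two consecutive points of $G_i$. For a family $\cZ$ contained in the chart, we have subobjects
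$$
N^0_G(\cZ)\subset N_G(\cZ)\subset N(\cZ).
$$
The middle one consists of the multisimplices with vertices in $G$, and the first of those whose hull is moreover a cell. Note that $N(\cZ)$ is the filtered union of the $N_G(\cZ)$.

\begin{lemma}\label{lem: grid}
The map $\rho N^0_G(\cZ)\to\rho N_G(\cZ)$ is an equivalence.
\end{lemma}

\begin{proof}
Both sides depend only on the finite poset of boxes of $\cZ$ with corners in $G$, and both take unions to pushouts over intersections. By induction on the size of this poset, we may assume it has a greatest element. The inclusion is then an external product of spine inclusions of simplices, and $\rho$ inverts it.
\end{proof}

\begin{lemma}\label{lem: flat}
Suppose $M$ is covered by finitely many open boxes. Then $N(\cZ)\to N(M)$ is flat for every family $\cZ$.
\end{lemma}

\begin{proof}
First let $\cZ'\subset\cZ''$ be families contained in one chart. We obtain $N^0_G(\cZ'')$ from $N^0_G(\cZ')$ by attaching finitely many cubes of dimension at most $n$ along their boundaries. This map is flat by (D) and Theorem~\ref{thm: flat}. By Lemma~\ref{lem: grid} and passage to the colimit over $G$, the map $N(\cZ')\to N(\cZ'')$ is flat.

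Now let $\mathcal B_1,\dots,\mathcal B_k$ be the families of all small boxes in the charts of the cover. Every small box belongs to one of them. Put $\cZ_j=\cZ\cup\mathcal B_1\cup\dots\cup\mathcal B_j$. Then $N(\cZ_{j-1})\to N(\cZ_j)$ is a cobase change of $N(\cZ_{j-1}\cap\mathcal B_j)\to N(\mathcal B_j)$, and so is flat.
\end{proof}

\subsection{Local classes}

For a nonempty open box $U$, let $Y_U$ consist of the multisimplices with hull in $\overline U$, modulo those whose hull misses $U$. Put $Y_\emptyset=*$. There is a surjection
$$
N(M)_+\longrightarrow Y_U
$$
defined as follows. A multisimplex whose hull misses $U$ goes to the base point. Any other lies in the chart of $U$, where we write $U=\prod_i(a_i,b_i)$, and we \emph{clamp} its coordinates by $t_i\mapsto\min(\max(t_i,a_i),b_i)$. This respects faces and degeneracies, since a box in the chart misses $U$ if and only if its clamping does. For $V\subset U$, the map to $Y_V$ factors uniquely through $Y_U$. So $Y_U$ is contravariantly functorial in $U$.

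The \emph{top cell} of $Y_U$ is the multisimplex of degree $(1,\dots,1)$ with hull $\overline U$, or the base point if $U$ is empty. It defines a map to $Y_U$ from the external smash product $(\Delta^1/\partial\Delta^1)^{\wedge n}$. Since $\Sigma^\oo\rho$ takes this smash product to $\F[n]$, we obtain a \emph{local class}
$$
[U]\in h(Y_U).
$$
The maps $Y_U\to Y_V$ strictly preserve top cells, so the local classes are coherently compatible.

\begin{thm}[Locality]\label{thm: local}
Let $M$ be a torus over $R$, covered by finitely many open boxes $U_j$, $j\in J$. For nonempty $I\subset J$, put $U_I=\bigcap_{j\in I}U_j$. Then the map
$$
H(N(M)_+)\longrightarrow\lim_{\emptyset\neq I\subset J}H(Y_{U_I})
$$
is an equivalence.
\end{thm}

\begin{proof}
Write $N=N(M)$.

(1) \emph{Excision.} Let $Z,Z'\subset N$ come from families, and put $W=Z\cup Z'$. Then $W/(Z\cap Z')=W/Z\vee W/Z'$. By semiadditivity,
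$$
H(W/(Z\cap Z'))\simeq H(W/Z)\times_{H(W/W)}H(W/Z').
$$
This is a pullback square under $H(W_+)$. Push it out along $W\to N$, which is flat by Lemma~\ref{lem: flat}. We obtain
\begin{equation}\label{eq: excision}
H(N/(Z\cap Z'))\simeq H(N/Z)\times_{H(N/(Z\cup Z'))}H(N/Z').
\end{equation}

(2) \emph{Descent.} Let $Z_j\subset N$ consist of the multisimplices whose hull misses $U_j$, and put $Z_I=\bigcup_{j\in I}Z_j$. Since unions distribute over intersections, \eqref{eq: excision} and induction on $|J|$ give
$$
H\Big(N\big/\bigcap\nolimits_{j}Z_j\Big)\simeq\lim_{\emptyset\neq I\subset J}H(N/Z_I).
$$
The $U_j$ cover $M$, so $\bigcap_jZ_j$ is empty, and the left side is $H(N_+)$.

(3) \emph{The local terms.} It remains to see that $\rho$ inverts the map $N/Z_I\to Y_{U_I}$. This is clear if some $U_j$ with $j\in I$ is empty. Otherwise, work in the chart of one of them, which contains every multisimplex outside $Z_I$. The map has a section $Y_{U_I}\to N/Z_I$ induced by inclusion, because each proper face of $\overline{U_I}$ misses some $U_j$.

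Consider the grids $G$ which contain all those endpoints of the sides of the $U_j$, $j\in I$, that lie in $[-3,3]$. These are cofinal among grids. A cell of such a grid meets $U_j$ if and only if its relative interior lies in $U_j$. So it meets every $U_j$, $j\in I$, if and only if it meets $U_I$, and in that case it lies in $\overline{U_I}$. Hence the section is an isomorphism on the quotients formed from $N^0_G$. By Lemma~\ref{lem: grid}, $\rho$ inverts it on the quotients formed from $N_G$. Now pass to the colimit over $G$.
\end{proof}

\begin{defn}
A \emph{fundamental class} of $M$ is a point $[M]\in h(N(M)_+)$, together with an identification of its image in $\lim_Ih(Y_{U_I})$ with the system of local classes.
\end{defn}

By Theorem~\ref{thm: local}, fundamental classes form a contractible space. The point $[M]$ does not depend on the cover, since a fundamental class for the union of two covers restricts to one for each. Thus every functor $\rho N(M)\to\cA^{\fd}$ has a trace in $\Omega^n\cA$, even when no coordinate direction closes up to a circle in $M$.

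\subsection{The cubical lattice}

Let $M_1=\R/12\Z$ and $M=M_1^n$. The composite of the twelve edges $[j,j+1]$ is an endomorphism of $0$ in $\rho N(M_1)$. It defines a functor $\vS\to\rho N(M_1)$, and hence a functor
$$
\vS^{\,\boxtimes n}\longrightarrow(\rho N(M_1))^{\boxtimes n}\simeq\rho N(M).
$$

\begin{prop}\label{prop: compare}
This functor takes the universal iterated trace \eqref{eq: universal} to $[M]$.
\end{prop}

\begin{proof}
First let $n=1$, and cover $M_1$ by the intervals $U_j=(j-1,j+1)$, $j\in\Z/12$. The only other nonempty intersections are the intervals $V_j=(j,j+1)$. Both the trace and the local classes come from the subobjects $N'\subset N(M_1)$ and $Y'_U\subset Y_U$ of simplices with integer vertices, so we may compare them there.

In $H(Y'_{U_j})$, all vertices other than $j$ become the unit, and all edges not adjacent to $j$ become its identity. By cyclicity of the trace, $\tau$ maps to the composite of the edges $[j-1,j]$ and $[j,j+1]$. This composite is the top cell. Choose such an identification for each $j$.

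We must make these identifications agree over each $V_j$. But $Y'_{V_j}=\Delta^1/\partial\Delta^1$, so $h(Y'_{V_j})=\Map(\F[1],\F[1])$ is the groupoid of finite sets. The top cell is the one-element set, whose component is contractible. Hence the identifications agree.

For general $n$, use the cover of $M$ by products of the $U_j$. Each intersection is a product $U=U^1\times\dots\times U^n$ of intersections from the cover of $M_1$. We have $Y_U=Y_{U^1}\wedge\dots\wedge Y_{U^n}$, compatibly with the maps from $N(M)_+=N(M_1)_+^{\wedge n}$ and with top cells. By (A) and (C), the tensor product gives maps
$$
h(Y^1)\times\dots\times h(Y^n)\longrightarrow h(Y^1\wedge\dots\wedge Y^n),
$$
natural in the pointed simplicial sets $Y^i$. Here $h$ on the left is taken in dimension one. These maps carry $n$ copies of a fundamental class of $M_1$ to a fundamental class of $M$, and they carry $(\tau,\dots,\tau)$ to $\tau^{\otimes n}$.
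\end{proof}

\subsection{Families of tori}\label{sect: families}

When the lattice moves, the sides of boxes cross one another, and continuous functions on the base are not totally ordered. They become totally ordered locally once we allow finite closed covers, because the sets $\{f\leq g\}$ and $\{g\leq f\}$ cover. This device is modeled on the real spectrum of real algebraic geometry, and it is the reason we allowed general $R$ above.

\subsubsection{The universal family}

The space $B(T^n\rtimes\Gamma_n)$ is the homotopy fiber of
$$
B(T^n\rtimes GL_n(\Z))\longrightarrow BGL_n(\R).
$$
Its homotopy groups are countable, so it is equivalent to a locally finite simplicial complex $S$ with a base vertex $s_0$ \cite[Theorem 1]{MiCW}. Over $S$ we have a local system $\Lambda$ of free abelian groups of rank $n$, a continuous family of embeddings of $\Lambda_s$ as a lattice in $\R^n$, and a bundle $E\to S$ of torsors under $\R^n/\Lambda_s$. As a local system of spaces, $E$ is the action of $T^n\rtimes\Gamma_n$ on $T^n$.

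Rescale the embeddings, and then approximate them. In this way we may assume that they are piecewise linear (PL), that all nonzero lattice vectors satisfy $|\lambda|>10$, and that $E_{s_0}=(\R/12\Z)^n$.

Let $\cR$ be the sheaf of PL real functions on $S$. Both $\cR$ and the sheaf of continuous functions are soft. So torsors under $\cR^n/\Lambda$ are classified by $H^2(S;\Lambda)$, just as their continuous counterparts are. Thus $E$ comes from an $\cR^n/\Lambda$-torsor, whose sections we call PL sections.

Since the fibers are compact, we can choose PL functions $r_j:S\to[0,1]$, $j\in J$, with locally finite supports, and PL sections $c_j$ defined near these supports, such that the open boxes
$$
U_j(s)=c_j(s)+(-r_j(s),r_j(s))^n
$$
cover $E_s$ for every $s$. Here $U_j(s)$ is empty when $r_j(s)=0$.

\subsubsection{Presheaves}

Let $\cK$ be the poset of compact subpolyhedra of $S$. Give it the Grothendieck topology in which covers are finite unions. For $K\in\cK$, define $N(K)$ in the same way as $N(M)$, with $x$ a PL section over $K$, and with the $t_{i,k}$ PL functions on $K$ satisfying the inequalities pointwise.

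For finite nonempty $I\subset J$, let
$$
Y_I(K)\subset\prod_{s\in K}Y_{U_I(s)}
$$
consist of the elements that come from $N(K')_+$ on each member $K'$ of some cover of $K$. We have evident maps $N(K)_+\to Y_I(K)\to Y_{I'}(K)$ for $I\subset I'$.

The family of top cells belongs to $Y_I(K)$. Indeed, on the closure of the locus where $U_I(s)$ is nonempty, it comes from the small box $\bigcap_{j\in I}(c_j+[-r_j,r_j]^n)$, whose corner and side lengths are PL. On the complement of that locus it is the base point.

Put
$$
F(K)=h(N(K)_+),\qquad F'(K)=\lim_Ih(Y_I(K)).
$$
We have $Y_I(K)=*$ unless the support of every $r_j$, $j\in I$, meets $K$. So over a fixed compact polyhedron, the limit reduces to a finite one. We obtain maps of presheaves
$$
F\longrightarrow F'\longleftarrow *,
$$
where the second is given by the top cells.

\begin{lemma}\label{lem: stalk}
The map $F\to F'$ becomes an equivalence after hypersheafification.
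\end{lemma}

\begin{proof}
By Stone duality, the prime filters $\fp$ of the distributive lattice $\cK$ give enough points for sheaves of sets. So it suffices to check that the map is an equivalence on stalks, which are the filtered colimits over $K\in\fp$. A prime filter contains arbitrarily small polyhedra. Hence its members have a single common point $s$, and it contains every compact polyhedral neighborhood of $s$.

Let $R$ be the stalk of the PL functions. Declare $f\leq g$ if this holds on some $K\in\fp$. Since $\fp$ is prime, $R$ is a totally ordered real vector space, and $f(s)<g(s)$ implies $f<g$. The stalk $M$ of the PL sections is a transitive $R^n$-set with stabilizer $\Lambda_s$, so it is a torus over $R$. The finitely many pairs $(c_j,r_j)$ with $s$ in the support of $r_j$ define open boxes $U_j\subset M$. They cover $M$, since the strict inequalities expressing $x(s)\in U_j(s)$ imply $x\in U_j$.

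The stalk of $N$ is $N(M)$. We claim that the stalk of $Y_I$ is $Y_{U_I}$. Both are quotients of $N(M)_+$, so we compare the equivalence relations. Boxes whose closures are disjoint at $s$ are disjoint near $s$ and in $M$. We may therefore work in coordinates centered at one $c_j$. There $U_I=\prod_i(a_i,b_i)$ for PL functions $a_i,b_i$, both pointwise near $s$ and over $R$. A hull $\prod_i[x_i,y_i]$ misses $U_I$ if and only if, for some $i$,
$$
b_i\leq a_i\quad\text{or}\quad y_i\leq a_i\quad\text{or}\quad b_i\leq x_i .
$$
Two multisimplices have the same image if and only if both miss $U_I$ or their clamped coordinates agree. These conditions are built from weak inequalities between PL functions by finitely many conjunctions and disjunctions. Since $\fp$ is a prime filter, such a condition holds over $R$ if and only if it holds pointwise on some $K\in\fp$. This proves the claim.

Finally, filtered colimits commute with $h$ and with finite limits. So the map on stalks is $h(N(M)_+)\to\lim_Ih(Y_{U_I})$, which is an equivalence by Theorem~\ref{thm: local}.
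\end{proof}

\subsection{Proof of main theorem}

Consider the local system of spaces on $S$ given by
$$
\cL_s=\Map(\F[n],L_n\Sigma^\oo_+E_s).
$$
Linear interpolation in each direction gives a map $|N(E_s)|\to E_s$, and hence a map $h(N(E_s)_+)\to\cL_s$.

\begin{prop}\label{prop: section}
The local system $\cL$ has a section whose value at each $s\in S$ is the image of the fundamental class $[E_s]$.
\end{prop}

\begin{proof}
Let $\Sect(K)$ be the space of sections of $\cL$ over $K\in\cK$. A union of two subpolyhedra is the homotopy pushout over their intersection, so $\Sect$ is a sheaf. The same holds for the fiberwise Postnikov truncations of $\cL$. Thus $\Sect$ is a limit of truncated sheaves, and is therefore a hypersheaf.

Linear interpolation gives continuous maps $K\times|N(K)|\to E|_K$ over $K$, natural in $K$. These are maps of local systems with constant source, so they induce a map of presheaves $F\to\Sect$. By Lemma~\ref{lem: stalk}, it extends uniquely to $F'$. The composite
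$$
*\longrightarrow F'\longrightarrow\Sect
$$
is a point of $\lim_K\Sect(K)$, in other words a section of $\cL$ over $S$.

To find its value at $s$, take $K=\{s\}$. The point $[E_s]\in F(\{s\})$ maps to the system of top cells in $F'(\{s\})$. So the value is the image of $[E_s]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
The section of Proposition~\ref{prop: section} is a homotopy fixed point for the action of $T^n\rtimes\Gamma_n$ on $\Map(\F[n],L_n\Sigma^\oo_+T^n)$. The composite
$$
\vS^{\,\boxtimes n}\longrightarrow\rho N(E_{s_0})\longrightarrow E_{s_0}\simeq T^n
$$
is the map inverting all cells. So by Proposition~\ref{prop: compare}, the underlying point is the image of $\tau^{\otimes n}$. Under the equivalence
$$
\Map(T^n,\cX)\simeq\Map(L_n\Sigma^\oo_+T^n,\cA^{\fd}),
$$
precomposition with this point is $\chi^{(n)}$, by \eqref{eq: universal}. The fixed point structure makes this precomposition invariant, naturally in $\cA$.
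\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: sharp}]
Let $\cA$ be the infinite loop space of the ordinary suspension spectrum of $S^n$, regarded as a symmetric monoidal $\oo$-groupoid. Every object is invertible, so $\cX=\cA$, and $\pi_0\Omega^n\cA=\Z$.

The quotient map $P\to\F[1]$ extends to a map $q:Q\to\F[1]$. We have $q\tau\simeq\id$, since an endomorphism of the unit is its own trace. Hence restriction along the collapse $T^n\to S^n$ onto the top cell, followed by $\chi^{(n)}$, is an equivalence
\begin{equation}\label{eq: collapse}
\Map_*(S^n,\cX)\longrightarrow\Omega^n\cA .
\end{equation}
Up to homotopy, we may take the collapse to be the map to $[-\frac12,\frac12]^n/\partial$. This is equivariant for signed permutations, with target the representation sphere $S^V$ of $V=\R^n$. A reflection acts by $-1$ on $\pi_0\Map_*(S^V,\cX)=\Z$, which proves the first assertion.

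Now let $\Z/4\subset SL_n(\Z)$ rotate the first two coordinates, and suppose that $\chi^{(n)}$ factors through its homotopy orbits. Then \eqref{eq: collapse} is an equivariant equivalence onto a space with trivial action. So the degree one component of $\Map_*(S^V,\cX)$ has a homotopy fixed point. Such a point is a stable trivialization of the spherical fibration of $V$ over $B\Z/4$, and it forces $w_2(V)=0$. But $w_2(V)$ is the reduction modulo $2$ of a generator of $H^2(B\Z/4;\Z)=\Z/4$, which is nonzero.
\end{proof}

\end{document}
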